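# Sharp Continuity of the Complex Monge-Ampère Operator

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Throughout, $\Omega$ is a bounded open subset of $\mathbb C^n$, $n\ge2$, and $PSH(\Omega)$ is the cone of plurisubharmonic (psh) functions on it. We write $d^c=i(\bar\partial-\partial)$ and $\beta=dd^c|z|^2$. Bedford and Taylor [B-T1] defined $(dd^cu)^n$ for locally bounded psh functions. Its natural domain $\mathcal D(\Omega)$ was determined by Cegrell [C2] and Błocki [Bl2]. A psh function $u$ lies in $\mathcal D(\Omega)$ if there is a Radon measure $\mu$ such that $(dd^cv_j)^n\to\mu$ weakly in $U$ whenever smooth psh functions $v_j$ decrease to $u$ on an open set $U\subset\Omega$. For $0\le k\le n$ and Borel sets $E\subset\Omega$ put
$$C_k(E)=\sup\Big\{\int_E(dd^cw)^k\wedge\beta^{n-k};\ w\in PSH(\Omega),\ -1\le w\le0\Big\}.$$

The operator is discontinuous in the $L^1_{loc}$ topology, see [C1], [L] and the recent paper [Q]. For locally uniformly bounded sequences, Xing [X1, Theorem 1] proved that convergence in $C_{n-1}$-capacity gives $(dd^cu_j)^n\to(dd^cu)^n$, and that convergence in $C_n$-capacity gives $u_j(dd^cu_j)^n\to u(dd^cu)^n$. He obtained converses when $u_j=u$ off a compact set. For the measures $(dd^cu_j)^n$ and the capacity $C_n$, Cegrell [C4] and Hiep [H] replaced the uniform bound by a common minorant in the domain of the operator. Related results, including converses for $C_{n-1}$ in special cases, are in [X2] and [X3]. In $\mathbb C^2$, Błocki [Bl1] identified $\mathcal D$ with $PSH\cap W^{1,2}_{loc}$, on which the operator is continuous for the Sobolev topology.

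We show that in every dimension the exact condition is
$$\int_0^\infty t^{n-1}\,C_{n-1}\big(K\cap\{|u_j-u|>t\}\big)\,dt\longrightarrow0\quad\text{for all compact }K\subset\Omega.\tag{$*$}$$
In section 1 we prove that $(*)$ gives convergence of the Monge-Ampère measures, with a Lipschitz estimate and without any bound or minorant. We also prove that $(*)$ is necessary if the conclusion is to persist, locally, for all larger sequences with the same limit. The second assertion of Xing's theorem is treated in the same way. In section 2 we show that the same integral characterizes $\mathcal D(\Omega)$ and makes it a complete space. Finally, for zero boundary values on a strictly pseudoconvex domain and bounded total masses, we obtain a converse involving only the given sequence.

## 1. Continuity of the operator $(dd^c)^n$

The letter $A$ denotes constants which may change from line to line and do not depend on the psh functions involved. Each $C_k$ is countably subadditive, finite on compact sets, and continuous along increasing sequences of sets. Combining $w$ with $|z|^2$ shows that $C_{k-1}\le AC_k$.

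If $U\subset\Omega$ is open, the capacities relative to $U$ and to $\Omega$ are comparable on each compact subset of $U$. Indeed, if $B(a,2r)\subset U$ and $-1\le w\le0$, then $\max(w,r^{-2}|z-a|^2-2)$ equals $w$ on $B(a,r)$ and extends to $\Omega$ by its second entry. In local questions we may therefore shrink $\Omega$.

We use the following facts from [B-T1] and [B-T2].

- If $u,v$ are locally bounded and psh, then $(dd^c\max(u,v))^k=(dd^cu)^k$ on $\{u>v\}$. We call this *locality*.
- Pluripolar sets have capacity zero. A decreasing sequence of psh functions with psh limit converges in $C_n$-capacity on compact sets.
- If $u_j\to u$ in $L^1_{loc}$, then $\hat u_j=(\sup_{i\ge j}u_i)^*$ decreases to $u$, and $\limsup u_j=u$ outside a pluripolar set.

For a Borel function $f$, defined outside a pluripolar set, put
$$\|f\|_{k,E}=\Big((k+1)\int_0^\infty t^k\,C_k\big(E\cap\{|f|>t\}\big)\,dt\Big)^{1/(k+1)}.$$
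This quantity is homogeneous and increasing in $|f|$. It satisfies $\|f+g\|\le2(\|f\|+\|g\|)$ and
$$\sum_{l\in\mathbb Z}2^{l(k+1)}C_k\big(E\cap\{|f|>2^l\}\big)\le2\|f\|_{k,E}^{k+1}.\tag{1}$$
Monotone convergence and Fatou's lemma hold for it, by continuity of $C_k$ along increasing sequences. Lebesgue's theorem in the variable $t$ gives dominated convergence: if $f_j\to0$ in $C_k$-capacity on $E$ and $|f_j|\le F$ with $\|F\|_{k,E}<\infty$, then $\|f_j\|_{k,E}\to0$. On a compact set $K$ we have $\|f\|_{k-1,K}\le A\|f\|_{k,K}$, and $\|f\|_{0,K}$ is a multiple of the $L^1$ norm.

Let $\mathcal Q_k(\Omega)$ be the set of psh functions $u$ with $\|u\|_{k,K}<\infty$ for all compact $K\subset\Omega$. We say that psh functions $u_j$ *converge to $u$ in* $\mathcal Q_k(\Omega)$ if $u\in\mathcal Q_k(\Omega)$ and $\|u_j-u\|_{k,K}\to0$ for all such $K$. On each relatively compact open subset, $u_j$ then belongs to $\mathcal Q_k$ for large $j$. For locally uniformly bounded sequences this is just convergence in $C_k$-capacity on compact sets.

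By dominated convergence, every sequence of psh functions decreasing to $u\in\mathcal Q_k(\Omega)$ converges in $\mathcal Q_k(\Omega)$. In particular $u^t=\max(u,-t)\to u$ as $t\to\infty$.

**Lemma 1.** *Let $v\le0$ be a locally bounded psh function in $\Omega$ and let $E\subset\Omega$ be a Borel set. Then*
$$\int_E(dd^cv)^k\wedge\beta^{n-k}\le\big(\sup_E|v|\big)^kC_k(E).\tag{2}$$
*If $\|f\|_{k,E}$ and $\|v\|_{k,E}$ are finite, then*
$$\int_E|f|\,(dd^cv)^k\wedge\beta^{n-k}\le A\,\|f\|_{k,E}\,\|v\|_{k,E}^k,\tag{3}$$
*where $A$ depends only on $k$.*

*Proof.* For $s>\sup_E|v|$, locality allows us to replace $v$ by $v^s$ on $E$. This gives (2). By homogeneity it suffices to bound the integral in (3) when both quasi-norms are at most $1$. Put $F=\max(|f|,|v|)$. By (2), the set $E\cap\{2^l<F\le2^{l+1}\}$ contributes at most $2^{(l+1)(k+1)}C_k(E\cap\{F>2^l\})$. Summing over $l$ and using (1) finishes the proof. ∎

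**Theorem 1.** (i) *Let $1\le k\le n-1$. For $u\in\mathcal Q_k(\Omega)$ the currents $(dd^cu^t)^{k+1}$ have a limit as $t\to\infty$, denoted $(dd^cu)^{k+1}$. If $u,v\in\mathcal Q_k(\Omega)$ are nonpositive and $\chi$ is a smooth $(n-k-1,n-k-1)$-form supported in a compact set $K$, then*
$$\Big|\int\chi\wedge\big((dd^cu)^{k+1}-(dd^cv)^{k+1}\big)\Big|\le A\|\chi\|_{C^2}\,\|u-v\|_{k,K}\big(\|u\|_{k,K}+\|v\|_{k,K}\big)^k.\tag{4}$$
*Consequently, if $u_j\to u$ in $\mathcal Q_k(\Omega)$, then $(dd^cu_j)^{k+1}\to(dd^cu)^{k+1}$ as currents.*

(ii) *If $u_j\to u$ in $\mathcal Q_n(\Omega)$, then $u_j(dd^cu_j)^n\to u(dd^cu)^n$ as currents.*

*Proof.* Convergence in $\mathcal Q_k$ implies convergence in $L^1_{loc}$, and hence a local uniform upper bound. After shrinking $\Omega$ and subtracting a constant, we may take all functions nonpositive. In (ii) the subtraction is harmless once (i) is proved.

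(i) For locally bounded $u$ and $v$ we have
$$(dd^cu)^{k+1}-(dd^cv)^{k+1}=dd^c\big((u-v)T\big),\qquad T=\sum_{p=0}^k(dd^cu)^p\wedge(dd^cv)^{k-p}\le\big(dd^c(u+v)\big)^k.\tag{5}$$
So the left side of (4) is at most $A\|\chi\|_{C^2}\int_K|u-v|\,(dd^c(u+v))^k\wedge\beta^{n-k}$, and (3) gives (4). Applied to $u^s$ and $u^t$, this shows that the limit exists. Since $|u^t|\le|u|$ and $|u^t-v^t|\le|u-v|$, estimate (4) passes to the limit.

(ii) Fix a compact set $K$. For nonpositive $v\in\mathcal Q_n$ put $\tau(v,t)=\|v\|^{n+1}_{n,K\cap\{v\le-t\}}$. This tends to $0$ as $t\to\infty$, by dominated convergence. For $s\ge t\ge1$, the measures $(dd^cv^s)^n$ and $(dd^cv^t)^n$ agree on $\{v>-t\}$, and (3) gives
$$\int_{K\cap\{v\le-t\}}|v^s|\,(dd^cv^s)^n\le A\tau(v,t).$$
Thus $(dd^cv^s)^n$ and $v^s(dd^cv^s)^n$ converge in total variation on $K$. Their limits do not charge $\{v=-\infty\}$, so they are $(dd^cv)^n$ and $v(dd^cv)^n$. Moreover, the total variation of $v(dd^cv)^n-v^t(dd^cv^t)^n$ on $K$ is at most $2A\tau(v,t)$.

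On $\{u_j\le-2t\}$ we have $|u_j|\le2|u_j-u|+|u|\mathbf 1_{\{u\le-t\}}$. Hence $\limsup_j\tau(u_j,2t)\le A\tau(u,t)$, and truncation at $-2t$ causes an error which is uniformly small for large $j$. For fixed $t$, the bounded functions $u_j^{2t}$ converge to $u^{2t}$ in $C_n$-capacity. By [X1, Theorem 1(ii)], $u_j^{2t}(dd^cu_j^{2t})^n\to u^{2t}(dd^cu^{2t})^n$. Letting $t\to\infty$ proves (ii). ∎

Convergence of the measures $(dd^cu_j)^n$ alone cannot force convergence in capacity. On a ball containing the closed unit polydisc, the functions $u_j=\max(j^{-1}\log|z_1^j-1|,-1)$ tend to $\log^+|z_1|$ in $L^1_{loc}$, and all the Monge-Ampère measures vanish. But $dd^cu_j$ is carried by $\{u_j=-1\}$, so there is no convergence even in $C_1$-capacity.

The correct converse takes into account the sequences lying above $u_j$. Given psh functions $u_j\to u$ in $L^1_{loc}(\Omega)$, we call a sequence $v_j$ of locally bounded psh functions on an open set $U\subset\Omega$ *admissible* if $v_j\ge u_j$ in $U$ and $v_j\to u$ in $L^1_{loc}(U)$.

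**Theorem 2.** *Let $u_j$ and $u$ be arbitrary psh functions in $\Omega$ with $u_j\to u$ in $L^1_{loc}(\Omega)$.*

(i) *$u_j\to u$ in $\mathcal Q_{n-1}(\Omega)$ if and only if $(dd^cv_j)^n$ converges weakly for every admissible sequence $v_j$.*

(ii) *$u_j\to u$ in $\mathcal Q_n(\Omega)$ if and only if both $(dd^cv_j)^n$ and $v_j(dd^cv_j)^n$ converge weakly for every admissible sequence $v_j$.*

*The limits are then $(dd^cu)^n$ and $u(dd^cu)^n$, respectively.*

Admissible sequences satisfy $(u-v_j)^+\le(u-u_j)^+$. Thus no local condition on the size of $(u-u_j)^+$ can improve on Theorem 1.

The proof needs two lemmas. The first is a local analogue of Maz'ya's strong type capacitary inequality [M]. The comparison of level sets in its proof is standard, see [C-K-Z] and [B-G-Z]. In contrast with [X1, Lemma 1], the test function $w$ may depend on the level.

**Lemma 2.** *Let $1\le k\le n$, and let $v\le g\le0$ be locally bounded psh functions in $\Omega$. Let $\eta\in C_0^\infty(\Omega)$ with $0\le\eta\le1$, and put $K=\{\eta=1\}$ and $S=\operatorname{supp}d\eta$. Then*
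$$\|g-v\|_{k,K}^{k+1}\le A\int\eta\,(g-v)(dd^cv)^k\wedge\beta^{n-k}+A_\eta\|g-v\|_{k,S}\|v\|_{k,S}^k,\tag{6}$$
*where $A$ depends only on $k$. If $g-v$ tends to $0$ at $\partial\Omega$, then*
$$\|g-v\|_{k,\Omega}^{k+1}\le A\int_\Omega(g-v)(dd^cv)^k\wedge\beta^{n-k}.\tag{7}$$

*Proof.* Write $f=g-v$, so that $0\le f\le|v|$. Fix $t>0$ and $w\in PSH(\Omega)$ with $-1\le w\le0$, and put $m=\max(v,\,g-t+tw)$. Then $v\le m\le g$, and $m=v$ on $\{f\le t\}$. By locality, $(dd^cm)^k\ge t^k(dd^cw)^k$ on $\{f>2t\}$, and $(dd^cm)^k=(dd^cv)^k$ on $\{f<t\}$. Therefore
$$t^k\!\!\int_{K\cap\{f>2t\}}\!\!(dd^cw)^k\wedge\beta^{n-k}\le\int_{\{f\ge t\}}\!\eta\,(dd^cv)^k\wedge\beta^{n-k}+\int\eta\big((dd^cm)^k-(dd^cv)^k\big)\wedge\beta^{n-k}.\tag{8}$$
By (5) with $k-1$ in place of $k$, the last integral is at most
$$A_\eta\int_{S\cap\{f>t\}}f\,\big(dd^c(m+v)\big)^{k-1}\wedge\beta^{n-k+1}.$$

Let $S_{il}=S\cap\{2^i<f\le2^{i+1},\ 2^l<|v|\le2^{l+1}\}$. This set is empty unless $i\le l$, and $|m+v|\le2^{l+2}$ on it. By (2) and $C_{k-1}\le AC_k$, the last integral in (8) is at most
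$$R(t)=A_\eta\sum_{i\le l,\ 2^{i+1}>t}2^{i+l(k-1)}C_k(S_{il}),$$
which does not depend on $w$. Take the supremum over $w$ in (8) and integrate over $t>0$. We obtain
$$\frac{\|f\|_{k,K}^{k+1}}{(k+1)2^{k+1}}\le\int\eta f\,(dd^cv)^k\wedge\beta^{n-k}+2A_\eta\sum_{i\le l}2^{2i+l(k-1)}C_k(S_{il}).$$

Put $a_i=2^{i(k+1)}C_k(S\cap\{f>2^i\})$ and $b_l=2^{l(k+1)}C_k(S\cap\{|v|>2^l\})$. Since $S_{il}$ lies in both of these sets, the general term of the sum is at most
$$2^{i-l}\,a_i^{1/(k+1)}\,b_l^{k/(k+1)}.$$
For each fixed value of $l-i$ we apply Hölder's inequality and (1). Summing over $l-i\ge0$ then bounds the whole sum by $4\|f\|_{k,S}\|v\|_{k,S}^k$. This proves (6).

For (7), replace $g$ by $g_\varepsilon=\max(v,g-\varepsilon)$. The function $g_\varepsilon-v=(f-\varepsilon)^+$ has compact support. If $\eta=1$ near this support, the last term of (6) vanishes. Now let $\varepsilon\searrow0$. ∎

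The second lemma uses an envelope of the kind employed by Błocki in [Bl1] and [Bl2].

**Lemma 3.** *Let $B'\subset\subset B\subset\subset\Omega$ be concentric balls. There is a function $0\le\chi\in C_0^\infty(B)$ with the following property. If $h\le g\le0$ are bounded psh functions near $\overline B$ and $g$ is continuous, then there is $v\in PSH(B)$ with $h\le v\le g$ and*
$$\|g-h\|_{n-1,B'}^n\le A\int\chi\,\big((dd^cv)^n-(dd^cg)^n\big),\tag{9}$$
$$\|g-h\|_{n,B'}^{n+1}\le A\int_{\overline{B'}}(g-v)(dd^cv)^n.\tag{10}$$

*Proof.* Write $B=\{\rho<0\}$ with $\rho=|z-a|^2-r^2$. Choose $\chi$ with $0\le\chi\le-\rho$ in $B$ and $\chi=-\rho$ on $\overline{B'}$. Define
$$v=\sup\{w\in PSH(B);\ w\le g\text{ in }B,\ w\le h\text{ in }B'\}.$$
The regularization $v^*$ is itself a competitor, so $v$ is psh. The function $h$ is a competitor, and so is $g+M\rho$ for large $M$. Hence $h\le v\le g$, $v=h$ in $B'$, and $g-v\to0$ at $\partial B$.

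We claim that
$$(g-v)(dd^cv)^n=0\quad\text{and}\quad(dd^cv)^n\le(dd^cg)^n\qquad\text{in }B\setminus\overline{B'}.\tag{11}$$
A point of $B\setminus\overline{B'}$ where $v<g$ lies in a ball $D\subset\subset B\setminus\overline{B'}$ with $\sup_{\overline D}v<\inf_{\overline D}g$. By [B-T1, Proposition 9.1] there is a psh function $\tilde v\ge v$, equal to $v$ outside $D$, with $(dd^c\tilde v)^n=0$ in $D$. By the maximum principle it is a competitor, so $\tilde v=v$. This proves the first assertion. Next, locality gives $(dd^c\max(v+\varepsilon,g))^n\ge\mathbf 1_{\{v=g\}}(dd^cv)^n$. Letting $\varepsilon\to0$ gives the second assertion.

Capacities relative to $B$ dominate those relative to $\Omega$. So (10) follows from (11) and from (7) applied on $B$.

By (11), $(dd^cv)^n$ has finite mass in $B$. The function $g_\varepsilon=\max(v,g-\varepsilon)$ equals $v$ near $\partial B$, and $dd^c\rho=\beta$. Thus (5) yields
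$$\int_B(g_\varepsilon-v)(dd^cv)^{n-1}\wedge\beta\le\int_B(-\rho)(dd^cv)^n-\int_B(-\rho)(dd^cg_\varepsilon)^n.$$
As $\varepsilon\to0$, $g_\varepsilon\to g$ uniformly, so the lower limit of the last integral is at least $\int_B(-\rho)(dd^cg)^n$. Using (11) again, we get
$$\int_B(g-v)(dd^cv)^{n-1}\wedge\beta\le\int_B(-\rho)\big((dd^cv)^n-(dd^cg)^n\big)\le\int\chi\,\big((dd^cv)^n-(dd^cg)^n\big).$$
Now (7) gives (9). ∎

*Proof of Theorem 2.* Let $k=n-1$ in case (i) and $k=n$ in case (ii). Suppose first that $u_j\to u$ in $\mathcal Q_k(\Omega)$. An admissible sequence satisfies $u_j\le v_j\le\hat v_j$, and $\hat v_j\searrow u$. Hence $v_j\to u$ in $\mathcal Q_k(U)$, and Theorem 1 applies.

For the converse, fix concentric balls $B'\subset\subset B\subset\subset\Omega$. Regularizing $\hat u_j$ by convolution, we find smooth psh functions $g_j\ge u_j$ which decrease to $u$ near $\overline B$. After subtracting a constant from all functions, we may assume $g_j\le0$.

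Consider any indices $j_1<j_2<\cdots$ and any bounded psh functions $h_i$ near $\overline B$ with
$$u_{j_i}\le h_i\le g_i.\tag{12}$$
Let $v_i$ be given by Lemma 3 for the pair $h_i,g_i$. The sequence $g_j$ is admissible on $B$. It remains admissible if we replace $g_{j_i}$ by $v_i$ for all even $i$, or for all odd $i$. By hypothesis, $(dd^cv_i)^n$ therefore has the same weak limit as $(dd^cg_j)^n$. In case (ii), $v_i(dd^cv_i)^n$ also has the same limit as $g_j(dd^cg_j)^n$.

In case (i), (9) now gives
$$\|g_i-h_i\|_{k,B'}\longrightarrow0.\tag{13}$$
In case (ii), (10) and $g_i\le0$ show at least that these numbers are bounded. If $\|u\|_{k,B'}$ were infinite, monotone convergence would let us choose $h_i=g_{j_i}$ with $\|g_i-h_i\|_{k,B'}\ge i$. This is impossible in either case. Since the balls are arbitrary, $u\in\mathcal Q_k(\Omega)$. Hence $g_j\to u$ in $\mathcal Q_k$ near $\overline B$, and Theorem 1 identifies the limits above as $(dd^cu)^n$ and $u(dd^cu)^n$.

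We can now prove (13) in case (ii). Take $0\le\eta\in C_0^\infty(B)$ equal to $1$ on $\overline{B'}$. For every fixed $l$,
$$\limsup_{i\to\infty}\int\eta\,(g_i-v_i)(dd^cv_i)^n\le\int\eta\,(g_l-u)(dd^cu)^n.$$
The right side tends to $0$ as $l\to\infty$, so (10) gives (13).

Finally take $j_i=i$ and $h_i=\max(u_i,-t_i)$. Choose $t_i$ so large that (12) holds and
$$\|g_i-h_i\|_{k,B'}\ge\min\big(1,\tfrac12\|g_i-u_i\|_{k,B'}\big).$$
By (13), $\|g_i-u_i\|_{k,B'}\to0$. Hence $\|u_i-u\|_{k,B'}\to0$, and the theorem is proved. ∎

If convergence is already known near the boundary, admissible sequences are not needed. The next result extends [X1, Theorem 2(iii) and (iv)] to all dimensions and degrees. The functions need not be bounded, ordered, or equal near the boundary.

**Theorem 3.** *Let $1\le k\le n-1$ and $u_j,u\in\mathcal Q_k(\Omega)$. Suppose that $u_j\to u$ in $\mathcal Q_k(\Omega\setminus E)$ for some compact set $E\subset\Omega$. Then $u_j\to u$ in $\mathcal Q_k(\Omega)$ if and only if $u_j\to u$ in $L^1_{loc}(\Omega)$ and*
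$$(dd^cu_j)^{k+1}\wedge\beta^{n-k-1}\to(dd^cu)^{k+1}\wedge\beta^{n-k-1}\quad\text{weakly in }\Omega.$$

*Proof.* The "only if" part is Theorem 1. For the other part we may assume all functions nonpositive. Take $\eta$ as in Lemma 2 with $\eta=1$ near $E$, and put $\chi=\eta|z|^2$. Then $dd^c\chi-\eta\beta$ is supported in the compact set $S\subset\Omega\setminus E$. For locally bounded psh functions $v\le g\le0$ put
$$J=\int\chi\,\big((dd^cg)^{k+1}-(dd^cv)^{k+1}\big)\wedge\beta^{n-k-1}.$$
By (5) and (3),
$$J\ge\int\eta\,(g-v)(dd^cv)^k\wedge\beta^{n-k}-A\|g-v\|_{k,S}\|v\|_{k,S}^k.$$
Together with (6), this gives
$$\|g-v\|_{k,E}^{k+1}\le AJ+A'\|g-v\|_{k,S}\|v\|_{k,S}^k.$$
Since $g^t-v^t$ increases to $g-v$, Theorem 1 extends this inequality to all $v\le g\le0$ in $\mathcal Q_k(\Omega)$.

Apply it to $v=u_j$ and $g=\hat u_j$. We have $\hat u_j\to u$ in $\mathcal Q_k(\Omega)$. So the right side tends to $0$, by the hypotheses and Theorem 1. Therefore $\|u_j-u\|_{k,E}\to0$. ∎

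**Corollary 1.** *Let $1\le k\le n-1$, and let locally uniformly bounded psh functions $u_j$ converge in $L^1_{loc}(\Omega)$ to a psh function $u$. Then $u_j\to u$ in $C_k$-capacity on compact sets if and only if*
$$(dd^c\max(u_j,\varphi))^{k+1}\to(dd^c\max(u,\varphi))^{k+1}$$
*for every $\varphi=b|z-a|^2+c$ with $a\in\Omega$, $b>0$ and $c\in\mathbb R$.*

*Proof.* One direction follows from Theorem 1. For the other, choose $\varphi$ below all the functions near $a$ and above all of them near the boundary of a ball centred at $a$. Then apply Theorem 3 to $\max(u_j,\varphi)$ on this ball. ∎

*Remark.* For $1\le k\le n-2$ and unbounded sequences, we have not proved the analogue of Theorem 2 for $(dd^c)^{k+1}$. The obstacle is that (11) controls only the top power.

## 2. Domain of the operator $(dd^c)^n$

We now identify the class on which Theorem 1 was proved. It is known that $\int^\infty t^{n-1}C_n(K\cap\{u<-t\})\,dt<\infty$ for all compact $K$ is sufficient for $u\in\mathcal D(\Omega)$, see [C-K-Z] and [Be]. This is not necessary, as $\log|z|$ shows. Choquet integrals for $C_n$ describe the finite energy classes instead, see [B-G-Z] and [G-S-Z]. In particular, $\mathcal Q_n$ is the local counterpart of the class of finite pluricomplex energy. With $C_{n-1}$ the condition becomes exact.

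**Theorem 4.** *We have $\mathcal D(\Omega)=\mathcal Q_{n-1}(\Omega)$. That is, a psh function $u$ belongs to $\mathcal D(\Omega)$ if and only if*
$$\int_1^\infty t^{n-1}\,C_{n-1}\big(K\cap\{u<-t\}\big)\,dt<\infty\quad\text{for every compact }K\subset\Omega.$$

*Proof.* If $u\in\mathcal Q_{n-1}(\Omega)$, then decreasing sequences converge to $u$ in $\mathcal Q_{n-1}$. By Theorem 1, $u\in\mathcal D(\Omega)$, and the two definitions of $(dd^cu)^n$ agree.

For the converse we follow the scheme of [Bl2]. Suppose that $\|u\|_{n-1,B'}=\infty$ for some concentric balls $B'\subset\subset B\subset\subset\Omega$. After subtracting a constant, choose smooth psh functions $0\ge g_j\searrow u$ near $\overline B$. By monotone convergence we may pass to a subsequence with $\|g_j-g_{j+1}\|_{n-1,B'}\to\infty$. Lemma 3 gives $v_j\in PSH(B)$ with
$$g_{j+1}\le v_j\le g_j\qquad\text{and}\qquad\int\chi\,(dd^cv_j)^n\to\infty.$$

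Take a ball $U$ with $\operatorname{supp}\chi\subset U\subset\subset B$. A sufficiently fine convolution $w_j$ of $v_j$ satisfies $v_j\le w_j\le g_j+2^{-j}$ on $U$ and $\int\chi\,(dd^cw_j)^n\ge\int\chi\,(dd^cv_j)^n-1$. The smooth psh functions $w_j+2^{1-j}$ decrease to $u$ on $U$, and their Monge-Ampère masses on $\operatorname{supp}\chi$ are unbounded. Hence $u\notin\mathcal D(\Omega)$. ∎

Thus, for $u\in\mathcal D(\Omega)$, condition $(*)$ means convergence in $\mathcal Q_{n-1}(\Omega)$.

**Corollary 2.** (i) *$\mathcal D(\Omega)$ is complete for the quasi-norms $\|\cdot\|_{n-1,K}$.*

(ii) *If $0\ge u_j\ge u_0\in\mathcal D(\Omega)$ and $u_j$ converges to a psh function $u$ in $C_{n-1}$-capacity on compact sets, then $(*)$ holds and $(dd^cu_j)^n\to(dd^cu)^n$.*

*Proof.* (i) A Cauchy sequence $u_j$ converges in $L^1_{loc}$ to a psh function $u$. Given $K$, choose a subsequence with
$$C_{n-1}\big(K\cap\{|u_{j_{i+1}}-u_{j_i}|>2^{-i}\}\big)\le2^{-i}.$$
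It converges pointwise on $K$ outside a set of $C_{n-1}$-capacity zero, and its upper limit is $u$ outside a pluripolar set. By Fatou's lemma, $\|u_j-u\|_{n-1,K}\le\liminf_i\|u_j-u_{j_i}\|_{n-1,K}$, and the right side tends to $0$.

(ii) We have $0\ge u\ge u_0$, so $u\in\mathcal D(\Omega)$ and $|u_j-u|\le|u_0|$. Apply Theorem 4, dominated convergence and Theorem 1. ∎

Part (ii) contains the convergence theorem of [C4]; compare also [H] and [X2]. Condition $(*)$ is strictly weaker than the hypotheses of such theorems.

*Example.* On a ball containing the closed unit polydisc put
$$u_j=\frac1j\log\max_i|z_i^j-1|,\qquad u=\max(0,\log|z_1|,\dots,\log|z_n|).$$
Always $e^{ju_j}\le2e^{ju}$, and $e^{ju_j}\ge e^{ju}/2$ wherever $e^{ju}\ge2$. So for $t\ge j^{-1}\log4$, the set $\{|u_j-u|>t\}$ lies in $\{\max_i|z_i^j-1|<2e^{-jt}\}$. This set is covered by $j^n$ balls of radius $Ae^{-jt}/j$. Lelong's monotonicity formula and the Chern-Levine-Nirenberg estimate give $C_{n-1}(B(a,r))\le Ar^2$ for these balls. Hence
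$$\|u_j-u\|_{n-1,K}^n\le Aj^{-n}+Aj^{n-2}\int_0^\infty t^{n-1}e^{-2jt}\,dt\le Aj^{-2},$$
and $(*)$ holds.

On the other hand, $(dd^c\max(u_j,-2))^n$ has mass $(2\pi)^n$ and is carried by $\{u_j=-2\}$. So there is no convergence in $C_n$-capacity. Nor is there a common minorant in $\mathcal D$. For each prime $p$, such a minorant would have Lelong number at least $1/p$ at $p^n$ points of the unit torus. By [C2, Corollary 5.7], its Monge-Ampère measure would have mass at least $(2\pi/p)^n$ at each of them. Different primes share only the point $(1,\dots,1)$, so the mass of the torus would be infinite.

We finish with the case of zero boundary values. Let $\Omega=\{\rho<0\}$, where $\rho$ is smooth and strictly psh near $\overline\Omega$. As in [C2], $\mathcal E_0$ consists of the bounded psh functions which tend to $0$ at $\partial\Omega$ and have finite Monge-Ampère mass. The class $\mathcal F$ consists of the limits of decreasing sequences in $\mathcal E_0$ with bounded masses; we call these *defining sequences*. Put
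$$I(v)=\int_\Omega(-\rho)(dd^cv)^n.$$
Cegrell [C3] deduced weak convergence of Monge-Ampère measures from $L^1$ convergence together with convergence of one such integral. These hypotheses turn out to be equivalent to the global form of $(*)$.

**Theorem 5.** *Let $u_j,u\in\mathcal F$. Then $\|u_j-u\|_{n-1,\Omega}\to0$ if and only if $u_j\to u$ in $L^1_{loc}$ and $I(u_j)\to I(u)$. In particular, if $u_j\to u$ in $L^1_{loc}$ and $\sup_j\int_\Omega(dd^cu_j)^n<\infty$, then*
$$(dd^cu_j)^n\to(dd^cu)^n\text{ weakly in }\Omega\quad\Longleftrightarrow\quad\|u_j-u\|_{n-1,\Omega}\to0.$$

*Proof.* Write $\|\cdot\|=\|\cdot\|_{n-1,\Omega}$. Integration by parts is valid in $\mathcal E_0$, see [C2]. For $v,g\in\mathcal E_0$ it gives
$$I(v)-I(g)=\int_\Omega(g-v)\,dd^c\rho\wedge\sum_{p=0}^{n-1}(dd^cv)^p\wedge(dd^cg)^{n-1-p}.$$
Since $dd^c\rho$ is comparable to $\beta$, (7) and (3) yield
$$\|g-v\|^n\le A\big(I(v)-I(g)\big)\quad\text{if }v\le g,\tag{14}$$
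$$|I(v)-I(g)|\le A\|v-g\|\,\big(\|v\|+\|g\|\big)^{n-1}.\tag{15}$$

Let $v_i$ be a defining sequence for $v\in\mathcal F$. By (14) with $g=0$ we have $\|v\|<\infty$. The measures $(dd^cv_i)^n$ converge weakly and have bounded masses, and $\rho$ vanishes on $\partial\Omega$. Hence $I(v_i)\to I(v)$. Monotone convergence and (14) then give
$$\|v_i-v\|^n\le A\big(I(v)-I(v_i)\big)\to0.$$
If $g$ is psh and $v\le g\le0$, the comparison principle shows that $\max(g,v_i)$ is a defining sequence for $g$. Thus (14) and (15) extend to $\mathcal F$.

The "only if" part follows from (15). Conversely, $\hat u_j\in\mathcal F$ decreases to $u$. Weak convergence gives $\liminf I(\hat u_j)\ge I(u)$, and (14) gives $I(\hat u_j)\le I(u)$. So $I(\hat u_j)\to I(u)$. Applying (14) to the pairs $u\le\hat u_j$ and $u_j\le\hat u_j$, we obtain $\|u_j-u\|\to0$.

For the last assertion, weak convergence with bounded masses implies $I(u_j)\to I(u)$, and the reverse implication is Theorem 1. ∎
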